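\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
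\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local Poisson rigidity of factors]{Local Poisson Rigidity\\ of von Neumann Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lie-Poisson bracket on the predual of a von Neumann factor determines the factor in the neighborhood of any point.
Specifically, let $\M$ and $\Nn$ be factors with separable preduals that are not of type~I.
Then every $C^1$ Poisson diffeomorphism between connected open subsets of the cones $\M_*^+$ and $\Nn_*^+$ is the composition of a map $\rho\mapsto w(\rho)\rho w(\rho)^*$, with $w(\rho)$ unitary, and the map induced by a $*$-isomorphism $\M\to\Nn$.
Hence the germ of the bracket at a normal state $\varphi$ is a complete isomorphism invariant of the pair $(\M,\varphi)$, and the outer Poisson automorphism group of $\M_*^+$ is $\Out(\M)$.
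We also prove that every Poisson vector field is locally Hamiltonian, up to a multiple of the trace.
For factors of type~III$_1$, we recover the modular automorphism group from the Poisson germs that preserve every symplectic leaf.
\\
\emph{Keywords:} Banach Lie-Poisson space, von Neumann factor, local rigidity, Poisson cohomology, modular automorphism group
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The self-adjoint part $\M_*^h$ of the predual of a von Neumann algebra $\M$ is a Banach Lie-Poisson space \cite{OR03}, and its symplectic leaves are the orbits of the unitary group \cite{BR05}.
Weinstein \cite{We97} compared von Neumann algebras with Poisson manifolds, and in particular the Tomita-Takesaki flow with a Poisson flow defined up to Hamiltonian ones.
Belti\c t\u a and Odzijewicz \cite{BO} then found that the Poisson geometry of $\M_*^h$ itself pervades modular theory.
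They showed that the standard form of $\M$ is a groupoid over the positive cone $\M_*^+$ with a multiplicative presymplectic form, and that the modular flows act symplectically on each of its orbits.
They asked why such structures should be present, and they discussed the difficulty of attaching a Hamiltonian function to a modular flow.

Behind these questions lies a more basic one.
If the linear structure of the predual is forgotten and only the Poisson manifold is kept, how much of $\M$ and of its modular theory is left?

Finite dimensions suggest that very little is left locally.
By the splitting theorem \cite{We83}, a Poisson manifold is determined near a regular point by its dimension and its rank.
The positive results that we know of use more than the local Poisson structure.
Linear Poisson maps are the preduals of Lie homomorphisms \cite{OR03}, and the Lie isomorphisms of factors were determined by Miers \cite{Mi70}.
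Alfsen and Shultz \cite{AS98} and Landsman \cite{La97} reconstruct operator algebras from their dynamics together with the convex structure or the transition probabilities.
For a compact semisimple Lie algebra $\mathfrak g$, the first Poisson cohomology of $\mathfrak g^*$ vanishes \cite{GW92} and the Picard group of $\mathfrak g^*$ is $\Out(\mathfrak g)$ \cite{BF18}.
These last two results are global, and they fail near regular points.

In this paper we prove that nothing at all is lost when the factor is not of type~I.
Let $\M$ and $\Nn$ be such factors, with separable preduals.
We show that
{\it every $C^1$ Poisson diffeomorphism $\Phi$ between connected open subsets of $\M_*^+$ and $\Nn_*^+$, however small, has the form
\begin{equation}\label{intro_eq}
\Phi(\rho)=\bigl(w(\rho)\,\rho\, w(\rho)^*\bigr)\circ\alpha^{-1},
\end{equation}
where $\alpha\colon\M\to\Nn$ is a $*$-isomorphism and $w$ is a norm-continuous map into the projective unitary group of $\M$}
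(Theorem~\ref{main}).
The same holds for open subsets of $\M_*^h$ and $\Nn_*^h$, once anti-isomorphisms and translations along the trace are allowed.
One may compare this with Liouville's theorem on conformal maps, since a local and nonlinear equivalence is forced to come from a global algebraic one.

As a consequence, several entries of Weinstein's comparison become theorems.
The germ of the bracket at $\varphi\in\M_*^+$ determines the pair $(\M,\varphi)$ up to isomorphism (Corollary~\ref{germs}), and hence it determines the modular theory of $\varphi$.
Poisson vector fields are locally Hamiltonian up to a multiple of the trace (Theorem~\ref{H1}), which is a nonlinear and local version of the Kadison-Sakai theorem on derivations.
The Poisson diffeomorphisms of $\M_*^+$ modulo the inner ones form the group $\Out(\M)$ (Theorem~\ref{out}).
Finally, for type~III$_1$, the modular group of a state is singled out among the symmetries of the germ by the property of preserving every leaf (Theorem~\ref{modular}).
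Only this last result depends on the recent solution of Connes' bicentralizer problem \cite{HM26}.

The idea of the proof is to study the differential of $\Phi$ modulo weakly compact operators.
We call what remains the \emph{symbol} of the differential. It acts on the singular part of the bidual of $\M$, which plays the role of a Calkin algebra.
Any functional is a norm limit of functionals that vanish on a corner of $\M$.
At such points the corner belongs to the isotropy Lie algebra, where the differential of a Poisson map must preserve brackets, and this forces the symbol to be multiplicative.
The main step is to show that the symbol comes from a $*$-isomorphism of the factors themselves.
This is similar in spirit to the theorems of Johnson and Parrott \cite{JP72} and of Popa \cite{Po87} on commutants modulo compact operators, although we do not use them.

{\bf Outline of this paper}.
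In Section~\ref{Sect2} we define Poisson diffeomorphisms and symbols, and we collect the facts on small projections that are needed later.
In Section~\ref{Sect3} we prove that the symbol of a Poisson diffeomorphism is multiplicative.
Section~\ref{Sect4} contains the rigidity theorem.
In Section~\ref{Sect5} we compute the first Poisson cohomology of a ball, and we lift Poisson diffeomorphisms to the standard form.
Section~\ref{Sect6} is devoted to outer automorphisms and modular flows.
In Section~\ref{Sect7} we explain why type~I has to be excluded.

\section{Preliminaries}\label{Sect2}

In Sections \ref{Sect2}--\ref{Sect6}, $\M$ and $\Nn$ are factors with separable preduals that are not of type~I.
For any factor $F$ we let $\tau_F$ be the normalized trace if $F$ is finite, and we put $\tau_F:=0$ otherwise.
Thus $\Ker\tau_F$ is always the weak$^*$ closed linear span of the commutators.
We write $Z(P)$ for the center of a von Neumann algebra $P$, and we endow $\PU(\M):=\U(\M)/\U(1)$ with the quotient of the norm topology.

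\subsection{Poisson diffeomorphisms}\label{Subsect2.1}

For $x,y\in\M$ and $\rho\in\M_*$ we put $(x\rho)(y):=\rho(yx)$ and $(\rho x)(y):=\rho(xy)$, so that $[x,\rho](y)=\rho([y,x])$.
For $\rho\in\M_*^h$ we define the centralizer and the \emph{kernel projection} by
$$\M_\rho:=\{x\in\M:[x,\rho]=0\},\qquad k_\rho:=\1-s(|\rho|),$$
where $s$ denotes the support.
The projection $k_\rho$ is central in the von Neumann algebra $\M_\rho$, and $\M_\rho k_\rho=k_\rho\M k_\rho$.
The summand $\M_\rho(\1-k_\rho)$ is finite, since $|\rho|$ is a faithful trace on it.
The Lie-Poisson bracket is
$$\{f,g\}(\rho)=-i\rho([\de f(\rho),\de g(\rho)]).$$

\begin{defn}\label{def_poisson}
A \emph{domain} in $\M_*$ is a nonempty, connected, relatively open subset $U$ of a set $\Cc$, where $\Cc$ is one of $\M_*^h$, $\M_*^+$, $-\M_*^+$.
A map $\Phi\colon U\to\Nn_*^h$ is of \emph{class $C^1$} if there is a norm-continuous family of bounded operators $D\Phi(\rho)\colon\M_*^h\to\Nn_*^h$ with
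$$\Phi(\rho')-\Phi(\rho)=D\Phi(\rho)(\rho'-\rho)+o(\|\rho'-\rho\|)\quad\text{as }\rho'\to\rho\text{ in }U.$$
Let $\Phi$ be a bijection between domains such that $\Phi$ and $\Phi^{-1}$ are of class $C^1$.
We extend $D\Phi(\rho)$ by complex linearity and put
$$A_\rho:=D\Phi(\rho)^*\colon\Nn\to\M,\qquad B_\rho:=A_\rho^{-1}\colon\M\to\Nn.$$
We say that $\Phi$ is a \emph{Poisson diffeomorphism} if
\begin{equation}\label{P}
\Phi(\rho)([B_\rho x,B_\rho y])=\rho([x,y])\quad\text{for all }\rho\in U\text{ and }x,y\in\M.
\end{equation}
\end{defn}

The differential is unique because $\Cc$ spans $\M_*^h$, and it is invertible by the chain rule.
The maps $A_\rho$ and $B_\rho$ are normal (that is, weak$^*$ continuous), they preserve adjoints, and they are norm-continuous in $\rho$.
Condition \eqref{P} is the usual requirement that $\Phi$ preserve the bracket. It can be rewritten as
\begin{equation}\label{P2}
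D\Phi(\rho)[x,\rho]=[B_\rho x,\Phi(\rho)].
\end{equation}

\begin{rem}\label{opp}
If $\Phi$ is a Poisson diffeomorphism onto a domain in $\Nn_*$, then $-\Phi$ is a Poisson diffeomorphism onto a domain in the predual of the opposite algebra $\Nn^{\rm op}$.
We allow $\Cc=-\M_*^+$ only in order to use this remark.
\end{rem}

We will use the following classical theorems.
\begin{enumerate}[(F1)]
\item (Kadison-Ringrose \cite[Lemma 5 and Th.~7]{KR67}.)
If $\theta,\theta'$ are $*$-isomorphisms between two von Neumann algebras and $\|\theta-\theta'\|<2$, then $\theta'=\Ad W\circ\theta$ for a unitary $W$ with $\|W-\1\|\le\|\theta-\theta'\|$.
In particular $\|\theta-\theta'\|_{\rm cb}\le2\|\theta-\theta'\|$.
\item (Miers \cite{Mi70}.)
A $*$-preserving Lie algebra isomorphism between infinite-dimensional factors has the form $\eps\vartheta+\ell(\cdot)\1$.
Here $\ell$ is a linear functional vanishing on commutators, and either $\eps=1$ and $\vartheta$ is a $*$-isomorphism, or $\eps=-1$ and $\vartheta$ is a $*$-anti-isomorphism.
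\item (Connes-St\o rmer \cite[Th.~4]{CS78}.)
If $\M$ is of type III$_1$, then the unitary orbit of any normal state is norm-dense in the set of normal states.
\item (Longo \cite[proof of Th.~3]{Lo79}.)
A factor other than $\C$ that has a faithful normal state with trivial centralizer is of type III$_1$.
\item (Takesaki \cite[Ch.~III, Th.~3.8]{Ta02}.)
A positive functional $\omega$ on $\M$ is singular if and only if every nonzero projection majorizes a nonzero projection on which $\omega$ vanishes.
\end{enumerate}

\subsection{Symbols of normal maps}\label{Subsect2.2}

Let $\Sc(\M)\subseteq\M^{**}$ be the annihilator of $\M_*$.
It is a direct summand of the von Neumann algebra $\M^{**}$, and its normal functionals are the singular functionals of $\M$; see \cite[Ch.~III, \S2]{Ta02}.
Multiplication by the unit of $\Sc(\M)$ gives a $*$-homomorphism
$$\pi\colon\M\to\Sc(\M)$$
with weak$^*$ dense range.
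Every nonzero corner of $\M$ is infinite-dimensional and therefore carries a singular state, so $\pi$ is isometric.
We use the same letter $\pi$ for $\Nn$.

If $T\colon\M\to\Nn$ is a normal linear map, then $T^{**}$ maps $\Sc(\M)$ into $\Sc(\Nn)$.
We define the \emph{symbol} of $T$ as the weak$^*$ continuous map
$$\widehat T:=T^{**}|_{\Sc(\M)}\colon\Sc(\M)\to\Sc(\Nn).$$
The symbol is linear in $T$, it respects composition, and $\|\widehat T\|\le\|T\|$.
The symbol of $x\mapsto axb$ is $s\mapsto\pi(a)s\pi(b)$.

\begin{lem}\label{symb}
\begin{enumerate}[{\rm(i)}]
\item\label{symb1} A normal map $T\colon\M\to\Nn$ has symbol zero if and only if it is weakly compact.
\item\label{symb2} Let $k\in\M$ and $k'\in\Nn$ be projections, and let $\vartheta\colon k\M k\to k'\Nn k'$ be a $*$-isomorphism or a $*$-anti-isomorphism, extended to $\M$ by $\vartheta(x):=\vartheta(kxk)$.
Then $\widehat\vartheta\circ\pi=\pi\circ\vartheta$.
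\end{enumerate}
\end{lem}

\begin{proof}
\eqref{symb1}
One has the linear decomposition $\M^{**}=\M\dotplus\Sc(\M)$, and similarly for $\Nn$.
Thus $\widehat T=0$ if and only if $T^{**}(\M^{**})\subseteq\Nn$, which is equivalent to weak compactness.

\eqref{symb2}
The map $\vartheta^{**}$ is an isomorphism or anti-isomorphism of $k\M^{**}k$ onto $k'\Nn^{**}k'$.
Since $\vartheta$ and its inverse are normal, it maps the ideal $k\Sc(\M)k$ onto the ideal $k'\Sc(\Nn)k'$.
Hence it maps the unit $\pi(k)$ of the first ideal to the unit $\pi(k')$ of the second, and the assertion follows.
\end{proof}

\subsection{Small projections}\label{Subsect2.3}

Fix a faithful normal state $\omega_0$ of $\M$.
Let $\Lambda$ be the directed set of pairs $\lambda=(\omega,n)$, where $\omega$ is a positive singular functional and $n\ge1$ is an integer.

\begin{lem}\label{nets}
For every projection $e\in\M$ there are projections $q_\lambda\le e$, $\lambda\in\Lambda$, such that $q_\lambda\to0$ strongly in $\M$ and $\pi(q_\lambda)\to\pi(e)$ strongly in $\Sc(\M)$.
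\end{lem}

\begin{proof}
Let $\lambda=(\omega,n)$.
By (F5) and a maximality argument, $e=\sum_jr_j$ for countably many orthogonal projections with $\omega(r_j)=0$.
Put $q_\lambda:=e-r_1-\dots-r_m$, with $m$ so large that $\omega_0(q_\lambda)<1/n$.
Then $\omega(e-q_\lambda)=0$, and both convergences follow.
\end{proof}

For such a net and any $\rho\in\Cc$, the functionals $(\1-q_\lambda)\rho(\1-q_\lambda)$ belong to $\Cc$ and converge to $\rho$ in norm.
In particular, the points with nonzero kernel projection are dense in every domain.

\begin{lem}\label{partition}
Let $\rho_0\in\Cc$ and $r>0$.
There exist $\rho\in\Cc$ with $\|\rho-\rho_0\|<r$, and projections $e_1,\dots,e_n\in\M_\rho$ with sum $\1$ that are mutually equivalent in $\M$, such that $\|e_j\rho\|<r$ for all $j$.
\end{lem}

\begin{proof}
If $\M$ is of type II$_1$, take $\rho=\rho_0$.
Its density is affiliated with a maximal abelian subalgebra, which is diffuse.
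Any partition of $\1$ in that subalgebra into projections of trace $1/n$ works for large $n$.

If $\M$ is of type II$_\infty$, let $\rho$ be the compression of $\rho_0$ to a sufficiently large finite spectral projection $p$ of its density.
Divide $p$ into $n$ pieces as above, divide $\1-p$ into $n$ infinite projections, and add the pieces in pairs.

If $\M$ is of type III, all nonzero projections are equivalent.
We may treat the supports of the positive and negative parts of $\rho_0$ separately, and so we may assume that $\rho_0$ is a faithful state.
Suppose that $\M$ is not of type III$_1$.
A minimal projection $e$ of $\M_{\rho_0}$ would give a faithful normal state of $e\M e\cong\M$ with trivial centralizer, contrary to (F4).
So $\M_{\rho_0}$ is diffuse, and we can take $\rho=\rho_0$.
If $\M$ is of type III$_1$, write $\M\cong M_n(\C)\otimes\M$ with $1/n<r$.
By (F3), we can take for $\rho$ a unitary conjugate of $\tau_{M_n(\C)}\otimes\omega_0$.
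\end{proof}

\begin{lem}\label{stab}
Let $U$ be a domain in $\M_*$.
\begin{enumerate}[{\rm(i)}]
\item\label{stab1} If $\gamma\colon U\to\Aut(\M)$ is norm-continuous and $\rho\circ\gamma_\rho=\rho$ for all $\rho\in U$, then $\gamma_\rho=\id$ for all $\rho$.
\item\label{stab2} If $b\colon U\to\M^h$ is norm-continuous and $b(\rho)\in\M_\rho$ for all $\rho\in U$, then $b(\rho)\in\R\1$ for all $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{stab1}
Fix $\rho\in U$ and a projection $e$, and let $q_\lambda\le e$ be as in Lemma~\ref{nets}.
By adding a small functional to $(\1-q_\lambda)\rho(\1-q_\lambda)$, we obtain a net $\rho_\lambda\to\rho$ in $\Cc$ whose kernel projections are exactly $q_\lambda$.
Then $\gamma_{\rho_\lambda}(q_\lambda)=q_\lambda$, and so $\|\gamma_\rho(q_\lambda)-q_\lambda\|\to0$.
On the other hand, Lemma~\ref{symb}\eqref{symb2} gives
$$\pi(\gamma_\rho(q_\lambda)-q_\lambda)=\widehat{\gamma_\rho}(\pi(q_\lambda))-\pi(q_\lambda)\to\pi(\gamma_\rho(e)-e)$$
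in the weak$^*$ topology.
Hence $\gamma_\rho(e)=e$.

\eqref{stab2}
Apply \eqref{stab1} to $\gamma_\rho=\Ad e^{itb(\rho)}$ for $t\in\R$.
\end{proof}

\section{The symbol of a Poisson diffeomorphism}\label{Sect3}

In this section $\Phi\colon U\to V$ is a Poisson diffeomorphism from a domain in $\M_*$ onto a domain in $\Nn_*$.
In Subsection~\ref{Subsect3.1} we study $B_\rho$ on the centralizer of $\rho$.
In Subsection~\ref{Subsect3.2} we deduce that the symbol of $B_\rho$ is multiplicative at every point.

\subsection{Isotropy algebras}\label{Subsect3.1}

The first lemma is the familiar invariance of the isotropy Lie algebra.
We include the proof because $\Phi$ is only of class $C^1$.

\begin{lem}\label{isotropy}
For every $\rho\in U$, the map $B_\rho$ restricts to a Lie algebra isomorphism of $\M_\rho$ onto $\Nn_{\Phi(\rho)}$.
\end{lem}

\begin{proof}
By \eqref{P2}, one has $B_\rho(\M_\rho)=\Nn_{\Phi(\rho)}$.
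Let $x,y\in\M_\rho$, and put $a:=B_\rho x$ and $b:=B_\rho y$.
For $\eta\in\Cc$ and small $t>0$, the point $\rho_t:=\rho+t\eta$ lies in $U$, and \eqref{P} gives
$$\rho_t([A_{\rho_t}a,y])=\Phi(\rho_t)([a,B_{\rho_t}y]).$$
Since $\rho([\cdot,y])=0$, the left-hand side equals $t\eta([x,y])+o(t)$.
Since $\Phi(\rho)([a,\cdot])=0$, the right-hand side equals $t\eta(A_\rho[a,b])+o(t)$.
As $\Cc$ spans $\M_*$, we obtain $[x,y]=A_\rho[a,b]$.
\end{proof}

Let us call a central projection $z$ of a von Neumann algebra $P$ \emph{non-abelian} if $Pz$ has no nonzero abelian direct summand.
The next lemma is a version of Herstein's argument on Lie ideals \cite{He69}.

\begin{lem}\label{ideals}
The map $z\mapsto Pz+Z(P)$ is an order isomorphism from the set of non-abelian central projections of $P$ onto the set of those Lie ideals of $P$ that are relative commutants of self-adjoint subsets.
\end{lem}

\begin{proof}
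The Lie ideal $Pz+Z(P)$ is the relative commutant of $P(\1-z)$.
For non-abelian $z,z_1$, it is contained in $Pz_1+Z(P)$ if and only if $z\le z_1$.

Conversely, let $P_1$ be a Lie ideal that is a relative commutant of a self-adjoint set.
Then $P_1$ is a von Neumann subalgebra containing $Z(P)$.
For $a,b\in P_1$ and $y,y'\in P$ one has
$$[a,b]y=[a,by]-b[a,y]\in P_1,\qquad y'[a,b]y=[y',[a,b]y]+[a,b]yy'\in P_1.$$
So $P_1$ contains the weak$^*$ closed ideal $Pz$ generated by $[P_1,P_1]$, and $z$ is non-abelian.
The Lie ideal $P_1(\1-z)$ is abelian, so each of its self-adjoint elements $a$ satisfies $[a,[a,y]]=0$ for all $y\in P$.
Then $e^{ita}ye^{-ita}=y+it[a,y]$ is bounded in $t$, and hence $a$ is central.
Thus $P_1=Pz+Z(P)$.
\end{proof}

\begin{prop}\label{corner}
Let $\rho\in U$ and assume that $k:=k_\rho\ne0$.
There exist a projection $k'\in\Nn$, a sign $\eps$, and a map $\vartheta\colon k\M k\to k'\Nn k'$, which is a $*$-isomorphism if $\eps=1$ and a $*$-anti-isomorphism if $\eps=-1$, such that
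\begin{equation}\label{corner_eq1}
B_\rho x=\eps\vartheta(x)\quad\text{for all }x\in\Ker\tau_{k\M k}.
\end{equation}
Consequently,
\begin{equation}\label{corner_eq2}
\widehat{B_\rho}=\eps\widehat\vartheta\quad\text{on }\pi(k)\Sc(\M)\pi(k).
\end{equation}
\end{prop}

\begin{proof}
Put $P:=\M_\rho$, $Q:=\Nn_{\Phi(\rho)}$, and $F:=Pk=k\M k$.
Then $k$ is minimal among the nonzero non-abelian central projections of $P$.
By Lemmas \ref{isotropy} and \ref{ideals},
$$B_\rho(F+Z(P))=Qk'+Z(Q),$$
where $k'$ is minimal among the nonzero non-abelian central projections of $Q$.
Therefore $G:=Qk'$ is a factor.

Taking weak$^*$ closed spans of commutators, we see that $B_\rho$ maps $\Ker\tau_F$ onto $\Ker\tau_G$.
The Lie algebra $\Ker\tau_F$ has nonzero center exactly when $F$ is infinite, so $F$ and $G$ are both finite or both infinite.
In the finite case we extend $B_\rho|_{\Ker\tau_F}$ to $F$ by $k\mapsto k'$.
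In both cases we obtain a normal $*$-preserving Lie isomorphism $F\to G$.
Now (F2) gives \eqref{corner_eq1} with a map $\vartheta\colon F\to G$, because the functional $\ell$ in (F2) is normal and so vanishes on $\Ker\tau_F$.

We next check that $G=k'\Nn k'$.
If $G$ is infinite, then $k'=k_{\Phi(\rho)}$, since $Q(\1-k_{\Phi(\rho)})$ is finite, and the equality holds.
This already shows that if $\M$ is of type III, then so is $\Nn$.
The converse follows by considering $\Phi^{-1}$.
Thus if $G$ is finite, then $\M$ and $\Nn$ are both semifinite.
In that case $Q$ is the relative commutant of the density $h$ of $\Phi(\rho)$, and the spectral projections of $h$ are central in $Q$.
Since $k'$ is a minimal central projection of $Q$, the operator $hk'$ is a scalar multiple of $k'$.
Hence $k'\Nn k'\subseteq Q$, as required.

Finally, the normal map $x\mapsto B_\rho(kxk)-\eps\vartheta(kxk)$ has rank at most one.
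By Lemma~\ref{symb}\eqref{symb1} its symbol vanishes, which is \eqref{corner_eq2}.
\end{proof}

\subsection{Multiplicativity of the symbol}\label{Subsect3.2}

We denote
$$\theta_\rho:=\widehat{B_\rho}\colon\Sc(\M)\to\Sc(\Nn).$$
This map is invertible and depends norm-continuously on $\rho\in U$.

\begin{prop}\label{mult}
Either $\theta_\rho$ is a $*$-isomorphism for all $\rho\in U$, or $-\theta_\rho$ is a $*$-anti-isomorphism for all $\rho\in U$.
\end{prop}

\begin{proof}
Fix $\rho\in U$, and apply Lemma~\ref{nets} with $e=\1$.
Put $\rho_\lambda:=(\1-q_\lambda)\rho(\1-q_\lambda)$, which eventually lies in $U$, and note that $q_\lambda\le k_{\rho_\lambda}$.
Let $\eps_\lambda$ and $\vartheta_\lambda$ be given by Proposition~\ref{corner} at $\rho_\lambda$.
After passing to a subnet, we may assume that $\eps_\lambda=\eps$ is constant.
For $s\in\Sc(\M)$ put $s_\lambda:=\pi(q_\lambda)s\pi(q_\lambda)$.
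Since $s_\lambda\to s$ in the weak$^*$ topology and $\theta_{\rho_\lambda}\to\theta_\rho$ in norm, \eqref{corner_eq2} gives the weak$^*$ limits
$$\eps\theta_\rho(s)=\lim_\lambda\eps\theta_{\rho_\lambda}(s_\lambda)=\lim_\lambda\widehat{\vartheta_\lambda}(s_\lambda).$$
Hence $\eps\theta_\rho$ is a positive contraction, and it is completely positive if $\eps=1$.

Suppose that $\eps=1$.
The same argument for $\Phi^{-1}$ shows that one of the maps $\pm\theta_\rho^{-1}$ is a positive contraction.
The sign must be $+$, because $\theta_\rho$ is positive.
For self-adjoint $s$, Kadison's inequality applied to $\theta_\rho$ and to $\theta_\rho^{-1}$ gives
$$s^2=\theta_\rho^{-1}(\theta_\rho(s^2))\ge\theta_\rho^{-1}(\theta_\rho(s)^2)\ge s^2.$$
So $\theta_\rho(s^2)=\theta_\rho(s)^2$, and $s$ lies in the multiplicative domain of the completely positive contraction $\theta_\rho$; see \cite{Ch74}.
Thus $\theta_\rho$ is a $*$-isomorphism.

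The case $\eps=-1$ reduces to the previous one by Remark~\ref{opp}.
Finally, $\theta_\rho(\1)=\eps\1$ is continuous in $\rho$, so $\eps$ is constant on $U$.
\end{proof}

\begin{lem}\label{central}
Assume that the maps $\theta_\rho$ are $*$-isomorphisms.
If $\rho\in U$ and $e\in\M_\rho$ is a projection, then $\theta_\rho(\pi(e))-\pi(B_\rho e)$ is central in $\Sc(\Nn)$.
In particular, $B_\rho\1\in\R\1$.
\end{lem}

\begin{proof}
By adding the nets given by Lemma~\ref{nets} for $e$ and for $\1-e$, we obtain projections $q_\lambda$ that commute with $e$ and satisfy $q_\lambda\to0$ and $\pi(q_\lambda)\to\1$.
Define $\rho_\lambda$ and $s_\lambda$ as in the previous proof.
Both $e$ and $q_\lambda\M q_\lambda$ are contained in $\M_{\rho_\lambda}$.
So Lemma~\ref{isotropy} gives
$$B_{\rho_\lambda}[e,q_\lambda xq_\lambda]=[B_{\rho_\lambda}e,B_{\rho_\lambda}(q_\lambda xq_\lambda)]\quad\text{for all }x\in\M.$$
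Both sides are normal maps of $x$. Their symbols satisfy
$$\theta_{\rho_\lambda}([\pi(e),s_\lambda])=[\pi(B_{\rho_\lambda}e),\theta_{\rho_\lambda}(s_\lambda)].$$
In the limit we obtain $[\theta_\rho(\pi(e)),\theta_\rho(s)]=[\pi(B_\rho e),\theta_\rho(s)]$ for all $s\in\Sc(\M)$, which is the first assertion.
For $e=\1$ it shows that $B_\rho\1$ is central in the factor $\Nn$.
\end{proof}

\section{Local rigidity of the Lie-Poisson structure}\label{Sect4}

This section contains the main result.
The proof is in two parts.
We first show that the symbol comes from a $*$-isomorphism $\alpha_\rho\colon\M\to\Nn$, and then that $\alpha_\rho$ carries $\rho$ to $\Phi(\rho)$.

\begin{thm}\label{main}
Let $\M$ and $\Nn$ be factors with separable preduals that are not of type~{\rm I}.
Let $\Phi\colon U\to V$ be a Poisson diffeomorphism of class $C^1$ from a domain in $\M_*$ onto a domain in $\Nn_*$.
There is a sign $\eps$ for which the following assertions hold.
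\begin{enumerate}[{\rm(i)}]
\item\label{main1}
For every $\rho\in U$ there is a unique map $\alpha_\rho\colon\M\to\Nn$, which is a $*$-isomorphism if $\eps=1$ and a $*$-anti-isomorphism if $\eps=-1$, such that $B_\rho-\eps\alpha_\rho$ is weakly compact.
It is given by
\begin{equation}\label{alpha}
\pi\circ\alpha_\rho=\eps\,\widehat{B_\rho}\circ\pi.
\end{equation}
\item\label{main2}
One has
$$\Phi(\rho)\circ\alpha_\rho=\eps\rho+c(\rho)\tau_\M,$$
where the real function $c$ depends locally only on $\rho(\1)$, and $c=0$ if $\M$ is infinite.
\item\label{main3}
Fix $\rho_0\in U$ and put $\alpha:=\alpha_{\rho_0}$.
There is a continuous map $w\colon U\to\PU(\M)$ with $\alpha_\rho=\alpha\circ\Ad w(\rho)$, and therefore
$$\Phi(\rho)\circ\alpha=\eps\,w(\rho)\rho w(\rho)^*+c(\rho)\tau_\M.$$
\item\label{main4}
If $U$ and $V$ are open subsets of $\M_*^+$ and $\Nn_*^+$, then $\eps=1$ and $c=0$.
Thus $\Phi$ has the form \eqref{intro_eq}.
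\end{enumerate}
\end{thm}

By Proposition~\ref{mult} and Remark~\ref{opp}, it suffices to prove \eqref{main1}--\eqref{main3} when all the maps $\theta_\rho$ are $*$-isomorphisms.
We assume this in Subsections \ref{Subsect4.1} and \ref{Subsect4.2}.

\subsection{Descent of the symbol}\label{Subsect4.1}

Fix $\rho_0\in U$ and $0<\delta<1/4$.
Choose $0<r<\delta$ such that every $\rho'\in\Cc$ with $\|\rho'-\rho_0\|<3r$ lies in $U$ and satisfies $\|B_{\rho'}-B_{\rho_0}\|\le\delta/2$.
Let $\rho$ and $e_1,\dots,e_n$ be given by Lemma~\ref{partition}, with the projections numbered in any order.
We put
$$p_j:=e_1\vee e_j,\qquad\rho_j:=(\1-p_j)\rho\qquad(1\le j\le n).$$
Then $\|\rho_j-\rho_0\|<3r$, and hence
\begin{equation}\label{close}
\|\theta_{\rho_j}-\theta_\rho\|\le\|B_{\rho_j}-B_\rho\|\le\delta.
\end{equation}
Let $\vartheta_j$ be given by Proposition~\ref{corner} at $\rho_j$.
The corresponding sign is $+1$, since $\theta_{\rho_j}$ is positive.
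As $p_j\le k_{\rho_j}$, it follows from \eqref{corner_eq2} and Lemma~\ref{symb}\eqref{symb2} that
\begin{equation}\label{exact}
\theta_{\rho_j}(\pi(x))=\pi(\vartheta_j(x))\in\pi(\Nn)\quad\text{for all }x\in p_j\M p_j.
\end{equation}
So $\theta_\rho$ maps each of the corners $\pi(p_j\M p_j)$ into $\pi(\Nn)$, up to an error $\delta$.
We have no control on $n$ in terms of $\delta$, and we must therefore combine these estimates without adding the errors.
The next lemma makes this possible.

\begin{lem}\label{proj}
There are projections $f_1,\dots,f_n\in\Nn_{\Phi(\rho)}$ with $\theta_\rho(\pi(e_j))=\pi(f_j)$.
\end{lem}

\begin{proof}
Put $q:=\theta_\rho(\pi(e_j))$, $g:=\vartheta_j(e_j)$, and $b:=B_\rho e_j\in\Nn_{\Phi(\rho)}$.
By \eqref{close} and \eqref{exact}, one has $\|q-\pi(g)\|\le\delta$.
By Lemma~\ref{central}, the element $\zeta:=q-\pi(b)$ is central.
Thus $\|\pi(g-b)-\zeta\|\le\delta$, and so
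$$\|[g-b,y]\|\le2\delta\|y\|\quad\text{for all }y\in\Nn.$$
Since $\Nn$ is a factor, we can take for $y$ a nonzero partial isometry between subprojections of two spectral projections of $g-b$, located near the two ends of its spectrum.
It follows that this spectrum has diameter at most $2\delta$.
So there is $t\in\R$ with $\|g-b-t\1\|\le\delta$, and then $\|\zeta-t\1\|\le2\delta<1/2$.

Now $\pi(b+t\1)=q-(\zeta-t\1)$ commutes with the projection $q$ and is at distance less than $1/2$ from it.
Hence $1/2$ is not in its spectrum, and $q$ is its spectral projection for the interval $(1/2,\infty)$.
We take for $f_j$ the corresponding spectral projection of $b+t\1$.
\end{proof}

\begin{prop}\label{descent}
For every $\rho_0\in U$ one has $\theta_{\rho_0}(\pi(\M))=\pi(\Nn)$.
\end{prop}

\begin{proof}
We keep the above notation.
Choose $v_j\in p_j\M p_j$ with $v_j^*v_j=e_1$ and $v_jv_j^*=e_j$.
Let $x\in\M$ with $\|x\|\le1$, and put $x_{ij}:=v_i^*xv_j\in e_1\M e_1$.
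Then $x=\sum_{i,j}v_ix_{ij}v_j^*$, and the matrix $(x_{ij})$ has norm at most $1$.
Consider the following rows and square matrices over $\Sc(\Nn)$:
\begin{align*}
R&:=\bigl(\theta_\rho(\pi(v_j))\bigr)_j, & X&:=\bigl(\theta_\rho(\pi(x_{ij}))\bigr)_{i,j},\\
R'&:=\bigl(\pi(f_j)\,\theta_{\rho_j}(\pi(v_j))\bigr)_j, & X'&:=\bigl(\theta_{\rho_1}(\pi(x_{ij}))\bigr)_{i,j}.
\end{align*}
One has $\theta_\rho(\pi(x))=RXR^*$.
By \eqref{exact}, all entries of $R'$ and $X'$ belong to $\pi(\Nn)$.

The $j$-th entry of each of the rows $R$, $R'$, $R-R'$ has its range under $\pi(f_j)$, and the projections $f_j$ are mutually orthogonal.
The norm of such a row is the maximum of the norms of its entries.
Therefore $\|R\|\le1$, $\|R'\|\le1$, and $\|R-R'\|\le\delta$ by \eqref{close}.
Moreover $\|X\|\le1$ and $\|X'\|\le1$, while (F1) and \eqref{close} give $\|X-X'\|\le2\delta$.
It follows that
$$\|\theta_\rho(\pi(x))-R'X'R'^*\|\le4\delta,\quad\text{and hence}\quad\dist\bigl(\theta_{\rho_0}(\pi(x)),\pi(\Nn)\bigr)\le5\delta.$$
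Since $\delta$ is arbitrary and $\pi(\Nn)$ is norm-closed, we obtain $\theta_{\rho_0}(\pi(\M))\subseteq\pi(\Nn)$.
The opposite inclusion follows by considering $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main1}]
By Proposition~\ref{descent}, formula \eqref{alpha} defines a $*$-isomorphism $\alpha_\rho\colon\M\to\Nn$ for every $\rho\in U$, and it is automatically normal.
By Lemma~\ref{symb}\eqref{symb2}, the symbols of $\alpha_\rho$ and $B_\rho$ agree on the weak$^*$ dense subalgebra $\pi(\M)$, so they are equal.
Both the weak compactness of $B_\rho-\alpha_\rho$ and the uniqueness now follow from Lemma~\ref{symb}.
\end{proof}

We record that \eqref{alpha} implies
\begin{equation}\label{cont}
\|\alpha_\rho-\alpha_{\rho'}\|\le\|B_\rho-B_{\rho'}\|\quad\text{for all }\rho,\rho'\in U.
\end{equation}

\subsection{Identification of the image point}\label{Subsect4.2}

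\begin{proof}[Proof of Theorem~\ref{main}\eqref{main2}]
Fix $\rho_0\in U$, and let $\delta$, $\rho$, and $e_1,\dots,e_n$ be as in Subsection~\ref{Subsect4.1}.
Write
$$\psi:=\Phi(\rho),\qquad\chi:=\psi\circ\alpha_\rho-\rho,\qquad K:=B_\rho-\alpha_\rho,\qquad\tau:=\tau_\M.$$
We will show that $\chi$ is close to a multiple of $\tau$.
By Lemma~\ref{proj}, the projections $f_j=\alpha_\rho(e_j)$ commute with $\psi$, and so the $e_j$ commute with $\chi$.
The numbers $m_j:=\|e_j\rho\|+\|f_j\psi\|$ have sum $\|\rho\|+\|\psi\|$.
We number the projections so that $m_1$ is the smallest.

{\it Step 1: $\chi$ almost vanishes on the commutators of each corner $p_j\M p_j$.}

Let $x\in p_j\M p_j$ with $\tau(x)=0$.
If $\M$ is infinite, then so is $p_j$.
Hence \eqref{corner_eq1} applies to $x$ at the point $\rho_j$ in all cases.
Together with \eqref{exact} and \eqref{alpha}, it gives $B_{\rho_j}x=\vartheta_j(x)=\alpha_{\rho_j}(x)$.
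Then \eqref{close} and \eqref{cont} yield
\begin{equation}\label{Ksmall}
\|Kx\|\le2\delta\|x\|.
\end{equation}
Let $y$ be another such element.
By \eqref{P},
$$\rho([x,y])=\psi([\alpha_\rho x,\alpha_\rho y])+\psi([Kx,\alpha_\rho y])+\psi([B_\rho x,Ky]),$$
and therefore
$$|\chi([x,y])|\le\|Kx\|\,\|[\alpha_\rho y,\psi]\|+\|Ky\|\,\|[B_\rho x,\psi]\|.$$
The projection $\alpha_\rho(p_j)$ commutes with $\psi$, so $\|[\alpha_\rho y,\psi]\|\le2\|y\|(m_1+m_j)$.
By \eqref{P2}, one also has
$$\|[B_\rho x,\psi]\|\le\|A_\rho\|\,\|[x,\rho]\|\le2\|A_\rho\|\,\|x\|(m_1+m_j).$$
Subtracting a multiple of $p_j$ from $x$ and $y$ does not change their commutator, so we can drop the trace condition.
Using \eqref{Ksmall}, we obtain
\begin{equation}\label{almost}
|\chi([x,y])|\le\kappa_j\|x\|\,\|y\|\quad\text{for all }x,y\in p_j\M p_j,
\end{equation}
where $\kappa_j:=32(1+\|A_\rho\|)\,\delta\,m_j$.

{\it Step 2: There is $t\in\R$ with $\|e_j(\chi-t\tau)\|\le2\kappa_j$ for all $j$.}

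Suppose first that $\M$ is infinite.
Choose isometries $s_1,s_2,\dots$ of $p_j\M p_j$ with mutually orthogonal ranges.
For $x\in p_j\M p_j$ one has $x-s_lxs_l^*=[s_l^*,s_lx]$, and $\chi(s_lxs_l^*)\to0$ because $\chi$ is normal.
So \eqref{almost} gives $|\chi(x)|\le\kappa_j\|x\|$.

Suppose now that $\M$ is finite.
By \eqref{almost}, one has $|\chi(x-uxu^*)|\le\kappa_j\|x\|$ for every unitary $u$ of $p_j\M p_j$.
Dixmier's averaging theorem then gives
$$|\chi(x)-t_j\tau(x)|\le\kappa_j\|x\|\quad\text{for all }x\in p_j\M p_j,\quad\text{where }t_j:=\chi(p_j)/\tau(p_j).$$
For $x=e_1$ this reads $|t_1-t_j|/n\le\kappa_j$.
Since $\tau(e_j)=1/n$, we can take $t=t_1$.

{\it Step 3: Conclusion.}

The projections $e_j$ commute with $\chi-t\tau$ and have sum $\1$.
By Step~2,
$$\|\chi-t\tau\|\le2\sum_j\kappa_j=64(1+\|A_\rho\|)\,\delta\,(\|\rho\|+\|\psi\|).$$
As $\delta\to0$, the point $\rho$ tends to $\rho_0$.
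The map $\rho\mapsto\Phi(\rho)\circ\alpha_\rho-\rho$ is continuous by \eqref{cont}, so its value at $\rho_0$ lies in $\R\tau$.

If $\M$ is infinite, then $\tau=0$ and we put $c:=0$.
If $\M$ is finite, then $c(\rho)=\Phi(\rho)(\1)-\rho(\1)$.
The differential of this function is $A_\rho\1-\1$, which is a scalar by Lemma~\ref{central}.
Hence $c$ is locally constant along the hyperplanes $\rho(\1)=\text{const}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main3}--\eqref{main4}]
By (F1), the map $\Ad$ is a homeomorphism of $\PU(\M)$ onto an open subgroup of $\Aut(\M)$ with the norm topology.
Since $U$ is connected, \eqref{main3} follows from \eqref{cont} and \eqref{main2}.

Now let $U$ and $V$ be open in the positive cones.
If $\eps=-1$, then \eqref{main2} and $\Phi(\rho)\ge0$ imply $\rho\le c(\rho)\tau_\M$ for all $\rho\in U$.
This is absurd if $\M$ is infinite.
It is also absurd if $\M$ is finite, since $U$ then contains functionals with unbounded density.
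So $\eps=1$.

If $\M$ is finite, evaluating \eqref{main2} at $k_\rho$ shows that $c(\rho)\ge0$ whenever $k_\rho\ne0$.
Such points are dense, so $c\ge0$.
The same argument for $\Phi^{-1}$ gives $-c\ge0$.
\end{proof}

\begin{cor}\label{germs}
Let $\varphi\in\M_*^+$ and $\psi\in\Nn_*^+$.
The following assertions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item There is a Poisson diffeomorphism from a neighborhood of $\varphi$ in $\M_*^+$ onto a neighborhood of $\psi$ in $\Nn_*^+$ that maps $\varphi$ to $\psi$.
\item There is a $*$-isomorphism $\alpha\colon\M\to\Nn$ with $\psi\circ\alpha=\varphi$.
\end{enumerate}
\end{cor}

\begin{proof}
Given $\Phi$, take $\alpha:=\alpha_\varphi$ in Theorem~\ref{main}.
Given $\alpha$, take $\Phi(\rho):=\rho\circ\alpha^{-1}$.
\end{proof}

\begin{rem}\label{states}
The theorem also applies to open sets of normal states.
Indeed, a Poisson diffeomorphism $\Phi$ between such sets extends to the cones over them by $\rho\mapsto\rho(\1)\Phi(\rho/\rho(\1))$.
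If $\M$ is of type III$_1$, it is then enough to assume \eqref{P} at the points of a single unitary orbit, by (F3) and continuity.
\end{rem}

\section{Poisson vector fields and the standard form}\label{Sect5}

In this section all maps are smooth, and they are defined on open subsets of $\M_*^h$.
We regard a $1$-form as a map $\lambda$ with values in $\M^h$, and we associate to it the vector field
$$\xi_\lambda(\rho):=i[\lambda(\rho),\rho].$$
The fields $\xi_{\de f}$ are the \emph{Hamiltonian} ones.
A vector field is called \emph{Poisson} if its local flow consists of Poisson diffeomorphisms.
We write $m(\rho):=\rho(\1)$, so that $\de m$ is the constant $1$-form $\1$.

By the Kadison-Sakai theorem \cite{Ka66,Sa66} and the open mapping theorem, $h\mapsto i\ad h$ is a Banach space isomorphism from $\M^h\cap\Ker\omega_0$ onto the space of $*$-derivations of $\M$.
We also need the following strong form of the Poincar\'e lemma.

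\begin{lem}\label{poincare}
Let $\lambda$ be a $1$-form on an open ball $U\subseteq\M_*^h$.
Assume that $\de\lambda$ vanishes along the leaves, that is, $(\de\lambda)_\rho(i[x,\rho],i[y,\rho])=0$ for all $\rho\in U$ and $x,y\in\M^h$.
Then $\lambda=\de f+\phi\,\de m$ for smooth functions $f$ and $\phi$ on $U$.
\end{lem}

\begin{proof}
Put $\Omega:=\de\lambda$.
For fixed $x\in\M^h$, the element $\Omega_\rho(i[x,\rho],\cdot)$ of $(\M_*^h)^*=\M^h$ is norm-continuous in $\rho$, and it belongs to $\M_\rho$ by hypothesis.
By Lemma~\ref{stab}\eqref{stab2} it is a scalar.
Hence, if $\eta(\1)=0$, then $\Omega_\rho(\eta,i[x,\rho])=0$ for all $x$ and $\rho$.
This means that $\Omega_\rho(\eta,\cdot)\in\M_\rho$, so this element is a scalar as well.
Therefore $\lambda$ is closed on every level set of $m$.

Let $\varphi$ be the center of $U$, and put $\rho^\circ:=\varphi+(m(\rho)-m(\varphi))\omega_0$.
For $\rho\in U$, this point lies in $U$ and on the same level set as $\rho$.
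Let $f(\rho)$ be the integral of $\lambda$ over the segment from $\rho^\circ$ to $\rho$.
Then $\lambda-\de f$ vanishes on $\Ker\de m$.
\end{proof}

\begin{thm}\label{H1}
Every Poisson vector field $X$ on an open ball $U\subseteq\M_*^h$ has the form
$$X(\rho)=i[\de f(\rho),\rho]+g(\rho(\1))\,\tau_\M$$
for smooth real functions $f$ and $g$.
In particular, if $\M$ is infinite, then $X$ is Hamiltonian.
\end{thm}

\begin{proof}
We apply Theorem~\ref{main} to the local flow $\Phi_t$ of $X$.
The sign is $+1$ by continuity in $t$.
By \eqref{alpha}, the automorphisms $\alpha_{t,\rho}$ are smooth in $(t,\rho)$ for the operator norm, and $\alpha_{0,\rho}=\id$.
Their derivative at $t=0$ is a $*$-derivation, so it equals $i\ad\lambda(\rho)$ for a smooth $1$-form $\lambda$.
Differentiating Theorem~\ref{main}\eqref{main2}, we obtain
$$X(\rho)=\xi_\lambda(\rho)+X(\rho)(\1)\,\tau_\M.$$
By Lemma~\ref{central}, the differential of $\rho\mapsto X(\rho)(\1)$ is scalar.
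So $X(\rho)(\1)=g(\rho(\1))$ on the ball $U$.

The infinitesimal form of \eqref{P} for a vector field $Y$ is
$$\rho([DY(\rho)^*a,b])+\rho([a,DY(\rho)^*b])=Y(\rho)([a,b])\quad\text{for all }a,b\in\M.$$
It holds for $X$ and for $g(m)\tau_\M$, and hence it holds for $\xi_\lambda$.
By the Jacobi identity, for $Y=\xi_\lambda$ it reduces to
$$\langle[b,\rho],D\lambda(\rho)[a,\rho]\rangle=\langle[a,\rho],D\lambda(\rho)[b,\rho]\rangle.$$
This says that $\de\lambda$ vanishes along the leaves.
Lemma~\ref{poincare} now gives $\lambda=\de f+\phi\,\de m$, and so $\xi_\lambda=\xi_{\de f}$.
\end{proof}

We now relate Theorem~\ref{main} to the dual pair studied in \cite{BO}.
Let $\M$ act in standard form on $\Hc$.
The symplectic form of $\Hc$ is $\de\Gamma$, where $\Gamma=i\langle\gamma\mid\de\gamma\rangle$.
The maps $E\colon\Hc\to\M_*^h$ and $E'\colon\Hc\to(\M')_*^h$ send $\gamma$ to the restrictions of its vector functional.
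After composing $\Phi$ with a linear Poisson map and, if $\M$ is finite, with a map $\rho\mapsto\rho+g(\rho(\1))\tau_\M$, we can always arrange near a given point that the hypotheses of the next proposition hold.

\begin{prop}\label{lift}
Let $\Phi$ be a smooth Poisson diffeomorphism between domains that are open in $\M_*^h$.
Assume that $\eps=1$, $c=0$, and $\alpha_{\rho_0}=\id$ for some $\rho_0$.
Then on a ball $U_0$ around $\rho_0$ there is a smooth map $w\colon U_0\to\U(\M)$ such that $\Phi(\rho)=w(\rho)\rho w(\rho)^*$ and the $1$-form $\lambda:=i\rho(w^*\de w)$ is closed.
The map
$$\widetilde\Phi(\gamma):=w(E(\gamma))\gamma$$
is a symplectomorphism of $E^{-1}(U_0)$ onto $E^{-1}(\Phi(U_0))$ with $E\circ\widetilde\Phi=\Phi\circ E$ and $E'\circ\widetilde\Phi=E'$.
\end{prop}

\begin{proof}
By \eqref{alpha}, the map $\rho\mapsto\alpha_\rho$ is smooth.
By (F1), near $\rho_0$ one has $\log\alpha_\rho=i\ad h(\rho)$, and we can choose $h$ smooth.
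Put $w:=e^{ih}$.

Fix $\rho\in U_0$.
On $\U(\M)$ consider the map $o(u):=u\rho u^*$ and the $1$-form $\Gamma_0:=i\rho(u^*\de u)$.
Then $\de\Gamma_0$ is the pull-back by $o$ of the form
$$([x,\rho'],[y,\rho'])\mapsto-i\rho'([x,y])$$
on the orbit of $\rho$, and $\Phi$ preserves this form by \eqref{P} and \eqref{P2}.
The map $j(u):=w(o(u))u$, defined near $\1$, satisfies $o\circ j=\Phi\circ o$.
Hence $j^*\de\Gamma_0=\de\Gamma_0$.
A direct computation gives $j^*\Gamma_0=\Gamma_0+o^*\lambda$, so $\de\lambda$ vanishes along the leaves.

By Lemma~\ref{poincare}, $\lambda=\de f+\phi\,\de m$.
Replacing $w$ by $e^{-i\phi}w$ changes $\lambda$ into $\lambda+m\,\de\phi=\de(f+m\phi)$, which is closed.

The two identities for $E$ and $E'$ are immediate.
The inverse of $\widetilde\Phi$ is the smooth map $\gamma\mapsto w(\Phi^{-1}(E(\gamma)))^*\gamma$.
Finally, $\widetilde\Phi^*\Gamma=\Gamma+E^*\lambda$, so $\widetilde\Phi$ preserves $\de\Gamma$.
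\end{proof}

\section{Modular flows as Poisson invariants}\label{Sect6}

In this section we work on the positive cone.
We call a Poisson diffeomorphism between domains in $\M_*^+$ \emph{inner} if it has the form $\rho\mapsto w(\rho)\rho w(\rho)^*$ for a continuous map $w$ into $\PU(\M)$.
The flow $\rho_t$ of a smooth time-dependent Hamiltonian $f_t$ consists of inner maps, as one sees by solving $\dot w_t=i\,\de f_t(\rho_t)w_t$.
Recall that Connes' invariant $T(\M)$ is the set of $t\in\R$ for which the modular automorphism $\sigma_t^\varphi$ of a faithful normal state $\varphi$ is inner.

\begin{thm}\label{out}
\begin{enumerate}[{\rm(i)}]
\item\label{out1} The map $\Phi\mapsto[\alpha_\rho]$ induces an isomorphism from the group of Poisson diffeomorphisms of $\M_*^+$, modulo the inner ones, onto $\Out(\M)$.
\item\label{out2} If $\alpha\in\Aut(\M)$ and the map $\rho\mapsto\rho\circ\alpha^{-1}$ is inner on some domain in $\M_*^+$, then $\alpha$ is an inner automorphism.
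In particular, for $t\notin T(\M)$, the action of $\sigma_t^\varphi$ does not agree with the time-one map of a Hamiltonian flow on any domain.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{main}, the class $[\alpha_\rho]\in\Out(\M)$ does not depend on $\rho$, and if it is trivial then $\Phi$ is inner.
Conversely, suppose that $\Phi(\rho)=w(\rho)\rho w(\rho)^*$ with $w$ continuous.
The automorphisms $\Ad w(\rho)^*\circ\alpha_\rho$ preserve $\rho$, so $\alpha_\rho=\Ad w(\rho)$ by Lemma~\ref{stab}\eqref{stab1}.

The map $\Phi\mapsto[\alpha_\rho]$ is a homomorphism by \eqref{alpha} and the chain rule.
For $\Phi(\rho)=\rho\circ\alpha^{-1}$ one has $\alpha_\rho=\alpha$.
Both assertions follow.
\end{proof}

Let $\varphi$ be a faithful normal state.
We denote by $G_\varphi$ the group of germs at $\varphi$ of Poisson diffeomorphisms of $\M_*^+$ that fix $\varphi$.
Let $G_\varphi^0\subseteq G_\varphi$ consist of the germs that map every point near $\varphi$ into its own leaf, that is, into its unitary orbit.

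\begin{thm}\label{modular}
The map $\Phi\mapsto\alpha_\varphi$ is a homomorphism from $G_\varphi$ onto the group of automorphisms of $\M$ that preserve $\varphi$.
Its kernel consists of the germs for which $D\Phi(\varphi)-\id$ is weakly compact.
If $\M$ is of type {\rm III}$_1$, then $G_\varphi^0$ is the inverse image of
$$\{\Ad u\circ\sigma_t^\varphi:u\in\U(\M_\varphi),\ t\in\R\}.$$
\end{thm}

\begin{proof}
The first two assertions follow from Theorem~\ref{main}.
By the same theorem, $\Phi\in G_\varphi^0$ if and only if $\rho\circ\alpha_\varphi^{-1}$ is unitarily conjugate to $\rho$ for all $\rho$ near $\varphi$.

Let $\M$ be of type III$_1$.
By (F3), every normal state has a unitary conjugate near $\varphi$.
So the above condition holds near $\varphi$ if and only if it holds for all $\rho\in\M_*^+$, that is, if and only if $\alpha_\varphi$ is pointwise inner in the sense of Haagerup and St\o rmer \cite{HS90}.
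Modular automorphisms are pointwise inner, by Connes' cocycle theorem.
Conversely, every pointwise inner automorphism of a type III$_1$ factor with separable predual is the composition of an inner and a modular automorphism.
This was conjectured by Haagerup and St\o rmer, proved by Isono \cite[Cor.~B]{Is24} when the bicentralizer is trivial, and completed by Houdayer and Marrakchi \cite[Th.~C]{HM26}.
Finally, $\Ad u\circ\sigma_t^\varphi$ preserves $\varphi$ if and only if $u\in\M_\varphi$.
\end{proof}

In a type III$_1$ factor, the generic faithful normal state has trivial centralizer \cite{MV24}.
For such a state, Theorem~\ref{modular} says that \emph{the modular group $\{\sigma_t^\varphi:t\in\R\}$ is the group of leaf-preserving Poisson germs at $\varphi$, modulo the germs whose differential is a weakly compact perturbation of the identity}.
This description uses only the Banach manifold and its bracket.

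\section{The special case of type I factors}\label{Sect7}

The assumption on the type cannot be omitted.
Let $\M=M_n(\C)$, and let $\varphi$ be a state whose density matrix has distinct positive eigenvalues.
By the splitting theorem \cite{We83}, the germ of $\M_*^h$ at $\varphi$ is the product of the symplectic space $\R^{n^2-n}$ and the zero Poisson structure on $\R^n$.
Thus all these germs are isomorphic, whatever the eigenvalues are.
Moreover, every vector field on $\R^n$ gives a Poisson vector field, and it is not Hamiltonian unless it vanishes.
So both Corollary~\ref{germs} and Theorem~\ref{H1} fail for $n\ge2$.

The proof shows where the difference lies.
For a matrix algebra one has $\Sc(\M)=0$, and the symbol carries no information.
For the algebra of all bounded operators on an infinite-dimensional Hilbert space, the map $\pi$ annihilates the compact operators, and Lemma~\ref{partition} fails because a pure state cannot be divided into small pieces.
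We have not attempted to classify the Poisson germs in that case.

\end{document}
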